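\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{property}{Property}
\newtheorem{corollary}{Corollary}

\title{On Coloring 2- and 3-Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-planar graphs are those having a drawing with at most $k$ crossings on each edge. For $k=1,2,3$, their edge densities allow a greedy coloring with $8$, $10$ and $11$ colors, respectively. For $k=1$, Ringel showed in 1965 that the greedy bound is never attained, and Borodin later proved that six colors suffice. To our knowledge, no improvement on the greedy bounds has been known for $k=2$ or $k=3$.

We show that neither bound is attained: every $2$-planar graph is $9$-colorable, and every $3$-planar graph is $10$-colorable. This does not follow from degeneracy, since the two classes contain graphs of minimum degree $9$ and $10$, respectively. The best known lower bounds are $7$ and $8$, and the exact values remain open.
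\end{abstract}

\section{Introduction}
\label{sec:intro}

The study of graphs with few crossings per edge began with a coloring problem. Let $\chi_k$ be the largest chromatic number of a \emph{$k$-planar} graph, that is, of a graph having a drawing with at most $k$ crossings on each edge. A $1$-planar graph on $n\ge3$ vertices has at most $4n-8$ edges, so repeatedly removing a vertex of minimum degree gives $\chi_1\le8$. Ringel~\cite{Ringel} proved $\chi_1\le7$ and conjectured $\chi_1=6$, which Borodin~\cite{Borodin} confirmed. For large $k$, the density bound of Pach and T\'oth~\cite{PT} gives $\chi_k=\Theta(\sqrt k)$. Better bounds for triangle-free graphs were recently obtained by Brada\v{c} et al.~\cite{BFSSZ}.

For $k=2$ and $k=3$, the number of edges is at most $5n-10$~\cite{PT} and $5.5n-11$~\cite{PRTT}, respectively. Hence $\chi_2\le10$ and $\chi_3\le11$, and we are not aware of any better upper bounds. The general theory of critical graphs does not improve them. The bound of Kostochka and Yancey~\cite{KY} guarantees only $(44n-35)/9$ edges in a $10$-critical graph and $(27n-22)/5$ edges in an $11$-critical graph. In the other direction, $K_7$ is $2$-planar and $K_8$ is $3$-planar; see, e.g.,~\cite{ABKS}.

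More is known when all crossings are confined to the faces of a plane graph in a prescribed way. If all diagonals are inserted into faces of length at most five, then eight colors suffice, by a result of Borodin, Sanders and Zhao~\cite{BSZ} on cyclic colorings. Kr\'al', Madaras and \v{S}krekovski~\cite{KMS} extended this to arbitrary faces in which the vertices at distance two are joined. For faces of length at most six with all diagonals, nine colors suffice~\cite{HK}. General $2$- and $3$-planar drawings, however, need not have any of these forms.

Here we settle whether the greedy bounds are attained for $k=2$ and $k=3$. We prove the analogues of Ringel's theorem, namely $\chi_2\le9$ and $\chi_3\le10$; see Theorems~\ref{thm:two} and~\ref{thm:three}. We do not determine $\chi_2$ or $\chi_3$ exactly. Both proofs compare two counts in a smallest counterexample. Its minimum degree is large, which forces many uncrossed pentagons or hexagons filled with diagonals. But the uncrossed boundary of such a polygon allows us to identify vertices without creating crossings. Consequently, each polygon has several vertices of more than the minimum possible degree, and these contribute more edges than the polygons can account for.

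Section~\ref{sec:prelim} fixes the terminology and states the two published results that our proofs use. Section~\ref{sec:properties} develops the properties of smallest counterexamples that are common to both cases. Sections~\ref{sec:two} and~\ref{sec:three} treat $k=2$ and $k=3$, and Section~\ref{sec:discussion} contains examples and open questions.

\section{Preliminaries}
\label{sec:prelim}

Graphs are finite and have no loops or parallel edges. We draw them on the sphere. Edges are Jordan arcs with no vertex in their interiors. Two edges share finitely many interior points, each of which is a proper crossing of exactly two edges. A drawing is \emph{$k$-planar} if each edge contains at most $k$ crossings. It is \emph{simple} if any two edges share at most one point, endpoints included. Subgraphs inherit their drawings.

\begin{lemma}[Pach et al.~\cite{PRTT}]
\label{lem:simple}
For $k\le3$, every $k$-planar graph has a simple $k$-planar drawing.
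\end{lemma}

The vertices and crossings of a drawing are its \emph{nodes}. They cut the edges into \emph{segments}, and a segment is \emph{inner} if both of its ends are crossings. Nodes and segments form a plane graph, whose faces we call the \emph{faces} of the drawing. A \emph{corner} is the angle between two consecutive segments around a node. According to the type of this node, it is a \emph{vertex corner} or a \emph{crossing corner}. A \emph{free arc} of a drawn graph $H$ is a Jordan arc between two distinct vertices whose interior is disjoint from the drawing of $H$.

A \emph{full pentagon} is a disc that is bounded by a cycle $v_1\dots v_5$ of uncrossed edges and in which the drawing is homeomorphic to a convex pentagon with its five diagonals. A \emph{full hexagon} $v_1\dots v_6$ is defined in the same way from a convex hexagon with all diagonals except $v_1v_4$. In particular, neither has a vertex in its interior. Bekos, Kaufmann and Raftopoulou~\cite{BKR} identified these polygons as the building blocks of the densest $2$- and $3$-planar drawings. The interior of a full polygon is a face of the subgraph of uncrossed edges, so distinct full polygons have disjoint interiors.

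We also need a version without the boundary cycle. A \emph{hexagon configuration} is a set of eight edges drawn in a closed disc like the diagonals of a full hexagon, such that the disc contains no vertices other than their six endpoints. This is the configuration $F_6^3$ of~\cite{BK}.

\begin{lemma}[B\"ungener and Kaufmann~\cite{BK}]
\label{lem:BK}
A graph on $n\ge3$ vertices that has a $3$-planar drawing without a hexagon configuration has at most $5(n-2)$ edges.
\end{lemma}

Fix $k\in\{2,3\}$, put $q=k+7$, and suppose that some $k$-planar graph is not $q$-colorable. Among all simple $k$-planar drawings of such graphs, choose one with the fewest vertices, then with the most edges, and then with the fewest crossings. We call the resulting drawn graph $G$ a \emph{minimal counterexample}, and denote its numbers of vertices and edges by $n$ and $m$. By Lemma~\ref{lem:simple}, every $k$-planar graph with fewer than $n$ vertices is $q$-colorable. The drawings that we construct in our reductions therefore need not be simple.

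\section{Properties of minimal counterexamples}
\label{sec:properties}

Throughout this section, $G$ is a minimal counterexample for $k\in\{2,3\}$. We first show that certain uncrossed edges must be present. We then obtain colorings from a free arc of a subgraph, distinguishing whether or not its endpoints are adjacent.

\begin{property}
\label{prp:basic}
The graph $G$ is connected, has minimum degree at least $q$, and has no separating clique.
\end{property}
\begin{proof}
A $q$-coloring of $G-v$ extends to $v$ if $\deg(v)<q$. If a clique, possibly empty, separates $G$, then we color the two parts, each together with the clique. We then permute the colors in one part so that the colorings agree on the clique.
\end{proof}

The \emph{excess} of a vertex $v$ is $x(v)=\deg(v)-q\ge0$. Thus
\begin{equation}
\label{eq:excess}
\sum_v x(v)=2m-qn.
\end{equation}
The next two properties are saturation arguments of the kind used in~\cite{BKR,BK}.

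\begin{property}
\label{prp:free}
If $\alpha$ is a free arc of $G$ from $s$ to $t$, then $st$ is an uncrossed edge. Moreover, one of the two open discs bounded by $\alpha\cup st$ is disjoint from the drawing.
\end{property}
\begin{proof}
If $st$ were absent or crossed, then drawing it along $\alpha$ would increase the number of edges or decrease the number of crossings. So it is an uncrossed edge, and no edge crosses the closed curve $\alpha\cup st$. Since $\{s,t\}$ does not separate $G$, one of the two open discs contains no vertex. An edge meeting this disc would be parallel to $st$.
\end{proof}

\begin{property}
\label{prp:corner}
Suppose that the two segments of a corner at a node $z$ lead from $z$ to vertices $s$ and $t$. Then the face at this corner is a triangle, bounded by the two segments and an uncrossed edge $st$.
\end{property}
\begin{proof}
We have $s\ne t$, because there are no parallel edges and crossing edges have no common endpoint. Follow the two segments closely inside the corner to obtain a free arc $\alpha$. The empty disc given by Property~\ref{prp:free} lies on the side of $\alpha$ away from $z$. Together with the thin strip between $\alpha$ and the two segments, it forms the required face.
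\end{proof}

\begin{property}
\label{prp:identify}
Let $H$ be a subgraph of $G$, and let $s,t$ be non-adjacent vertices joined by a free arc of $H$. Then $H$ has a $q$-coloring in which $s$ and $t$ have the same color.
\end{property}
\begin{proof}
Contract the arc and keep one edge from each set of parallel edges. No loop or new crossing arises. The result is a $k$-planar graph with fewer than $n$ vertices, which is $q$-colorable.
\end{proof}

If $s$ and $t$ are adjacent, the arc and the edge $st$ form a closed curve that at most $k$ edges cross. As in the classical argument for the edge-connectivity of critical graphs, we would like to color the two sides separately and permute the colors on one side. Such a permutation must fix the colors of $s$ and $t$, so it cannot repair a conflict in one of these two colors. We prevent these conflicts by redirecting the edges that cross $st$.

For this purpose, take $\{\mathsf S,\mathsf T\}\cup\mathbb Z_{q-2}$ as the set of colors, and call the colors in $\mathbb Z_{q-2}$ \emph{numerical}.

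\begin{property}
\label{prp:glue}
Let $H$ be a subgraph of $G$, let $st$ be an edge of $H$, and let $\alpha$ be a free arc of $H$ from $s$ to $t$. Let $X$ and $Y$ be the sets of vertices of $H$ in the two open discs bounded by $\alpha\cup st$, and assume that both are non-empty. Then at most $k$ edges of $H$ join $X$ to $Y$. Moreover, there is an assignment $\varphi$ of colors to $V(H)$ such that
\begin{enumerate}
\item[(i)] $\varphi(s)=\mathsf S$ and $\varphi(t)=\mathsf T$;
\item[(ii)] $\varphi$ is proper on $H[X\cup\{s,t\}]$ and on $H[Y\cup\{s,t\}]$;
\item[(iii)] no edge of $H$ between $X$ and $Y$ has both ends colored $\mathsf S$ or both ends colored $\mathsf T$.
\end{enumerate}
\end{property}
\begin{proof}
Denote the two open discs by $D_X$ and $D_Y$. Since the drawing is simple, an edge that crosses $st$ does so once and is incident to neither $s$ nor $t$. Hence the edges between $X$ and $Y$ are exactly those that cross $st$. Let them be $x_iy_i$, for $1\le i\le r\le k$, with $x_i\in X$ and $y_i\in Y$. Number them so that their crossings $c_1,\dots,c_r$ with $st$ appear in this order from $s$ to $t$.

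We construct a graph $H_X$ on $X\cup\{s,t\}$. Erase everything in $D_Y$ and redraw $st$ along $\alpha$. Extend the remaining part of $x_iy_i$ from $c_i$ through $D_Y$, to $s$ if $i$ is odd and to $t$ if $i$ is even. Since $r\le3$, the extensions can be drawn with no crossing other than a single one between the second and the third, if both exist. Each extended edge loses its crossing with $st$ and gains at most one crossing. After duplicate edges are discarded, $H_X$ is therefore $k$-planar. It contains $H[X\cup\{s,t\}]$ and has fewer than $n$ vertices.

Construct $H_Y$ on $Y\cup\{s,t\}$ in the same way, but extend the edges through $D_X$ to $t$ if $i$ is odd and to $s$ if $i$ is even. This time only the first and the second extension cross, so $H_Y$ is $k$-planar as well.

Color both graphs, naming the colors as in~(i), and let $\varphi$ be the union of the two colorings. Then (ii) holds. For odd $i$ we have $\varphi(x_i)\ne\mathsf S$ and $\varphi(y_i)\ne\mathsf T$. For even $i$ we have $\varphi(x_i)\ne\mathsf T$ and $\varphi(y_i)\ne\mathsf S$. This proves~(iii).
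\end{proof}

For $j\in\mathbb Z_{q-2}$, the \emph{shift} $\varphi_j$ is obtained from $\varphi$ by adding $j$ to all numerical colors in $Y$. Every shift satisfies (i)--(iii). An edge between $X$ and $Y$ that satisfies the condition in~(iii) is monochromatic in at most one of the $q-2$ shifts.

\section{Coloring 2-planar graphs}
\label{sec:two}

In this section, $G$ is a minimal counterexample for $k=2$, so $q=9$. Let $p$ be the number of its full pentagons. Let $\tau$ be the number of its \emph{plain triangles}, that is, faces bounded by three uncrossed edges.

We first bound the total excess from above. The proof uses the face charges of Ackerman and Tardos~\cite{AT}. It is a quantitative variant of the argument in~\cite{BK} that $2$-planar drawings without full pentagons have at most $4.5(n-2)$ edges.

\begin{lemma}
\label{lem:density-two}
We have $\sum_v x(v)\le\frac32(p-\tau)-18$.
\end{lemma}
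\begin{proof}
Give a face with $a$ vertex corners and $c$ crossing corners the charge $14a+9c-36$. If the drawing has $z$ crossings, then it has $2m$ vertex corners and $4z$ crossing corners. By Euler's formula it has $m+z-n+2$ faces. Using~\eqref{eq:excess}, the total charge is
\begin{equation}
\label{eq:charge}
28m+36z-36(m+z-n+2)=-4\sum_v x(v)-72.
\end{equation}
Since the drawing is simple, every face has $a+c\ge3$. Call a face a \emph{cap} if $(a,c)=(2,1)$ and a \emph{spike} if $(a,c)=(1,2)$. The inner segment of a spike is its \emph{base}. The two edges that cross at the ends of a base both end at the vertex of the spike. Thus no segment is the base of two spikes, as those two edges would be parallel.

We move charge by three rules.
\begin{enumerate}
\item[R1.] A cap sends $1$ to the face at the opposite corner of its crossing.
\item[R2.] A spike receives $4$ from the face on the other side of its base.
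\item[R3.] A face without vertex corners receives $4$ across each of its segments that is not a base.
\end{enumerate}

By $2$-planarity, an edge with an inner segment has only two other segments, and both end at vertices. This has two consequences.

First, suppose that a corner of a face $f$ lies between two inner segments, or is incident to a base whose spike lies on the other side. Then both segments of the opposite corner end at vertices. By Property~\ref{prp:corner}, the opposite face is a cap, and $f$ receives $1$ at this corner.

Second, let $c_1c_2$ be a segment of a face without vertex corners. The boundary walk on its other side visits a vertex, $c_1$, $c_2$, and again a vertex. That face is thus a spike or has $a\ge2$. Hence only faces with $a\ge2$ pay under R3.

We now bound the final charge of a face $f$. Let $b$ be the number of times it pays under R2.

\smallskip
\emph{Case $a\ge2$.} If $c=0$, then $a\ge3$ and $f$ pays nothing, so it keeps at least $6$. A cap starts with $1$ and pays $1$. Any other such face pays at most $4$ across each of at most $c-1$ inner segments. It keeps at least $28+9c-36-4(c-1)=5c-4>0$.

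\smallskip
\emph{Case $a=1$.} A spike starts with $-4$, receives $4$ and pays nothing. Otherwise $c\ge3$, and $f$ starts with $9c-22>0$. If $b\ge1$, then $b\le c-1$, and the bases are incident to at least $b+1$ corners of $f$. So $f$ keeps at least
\[
9c-22-4b+(b+1)\ge6c-18\ge0.
\]

\emph{Case $a=0$.} The final charge is
\[
9c-36+c-4b+4(c-b)=14c-36-8b.
\]
If $c=3$, then $b=0$, since otherwise two crossing edges would have a common endpoint. If $c=4$, then two opposite segments cannot both be bases, since the other two segments would belong to parallel edges. Hence $b\le2$. In both cases the final charge is positive. It is also non-negative if $c\ge6$, or if $c=5$ and $b\le4$.

It remains to consider $c=b=5$, where the final charge is $-6$. Let $v_1,\dots,v_5$ be the vertices of the five spikes in cyclic order. The edges bounding $f$ are $v_{i-1}v_{i+1}$, with indices modulo $5$. Any two of the $v_i$ are the ends of one edge or ends of two crossing edges, so they are distinct. The face $f$, its five spikes and the five caps opposite its corners form a full pentagon. Thus there are at most $p$ such faces.

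\smallskip
The total charge is therefore at least $6\tau-6p$, and the lemma follows from~\eqref{eq:charge}.
\end{proof}

The next reduction contracts a path through two vertices of small degree, a device familiar from cyclic and facial coloring~\cite{BSZ,KMS}. In our setting the ends of the path may be joined by a crossed edge, and Property~\ref{prp:glue} handles this case.

\begin{lemma}
\label{lem:pentagon}
No two consecutive vertices of a full pentagon both have excess zero.
\end{lemma}
\begin{proof}
Let $v_1\dots v_5$ be a full pentagon, and suppose that $v_1$ and $v_2$ have degree nine. Each of them has eight neighbors in $H=G-\{v_1,v_2\}$. It suffices to find a $9$-coloring of $H$ in which one of them has two neighbors of the same color. We can then color the other one first and this one last, since each sees at most eight colors at its turn.

Five edges at $v_1$ lie outside the pentagon. We show that one of them is uncrossed. Let $e$ be the third of the five in the order around $v_1$. If $e$ is crossed, consider its first crossing from $v_1$. The other edge at this crossing has at most one further crossing, so one of its two segments there ends at a vertex. Property~\ref{prp:corner} gives an uncrossed edge at $v_1$ next to $e$, which is again one of the five.

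Let $v_1u$ be such an uncrossed edge. Since $G$ has no parallel edges, $u$ is not a vertex of the pentagon. The path $uv_1v_2v_3$ traces a free arc $\alpha$ of $H$. Both $u$ and $v_3$ are neighbors of $v_1$. If they are non-adjacent, then Property~\ref{prp:identify} gives the desired coloring.

Assume now that $uv_3$ is an edge. The interior of the pentagon is disjoint from the closed curve $\alpha\cup uv_3$, so it lies on one side of it. Let $X$ be the set of vertices on this side and $Y$ the set on the other side. Then $v_4,v_5\in X$. The five edges at $v_2$ outside the pentagon start on the side of $Y$. None of them crosses $\alpha$, and at most two cross $uv_3$. Thus $v_2$ has at least three neighbors in $Y\cup\{u\}$, and in particular $Y\ne\emptyset$.

Apply Property~\ref{prp:glue} with $s=u$ and $t=v_3$. All but at most two of the seven shifts $\varphi_j$ are proper colorings of $H$. Let $N$ be the set of the eight neighbors of $v_2$ in $H$, and suppose that every proper shift is injective on $N$. Since $v_3\in N$ has color $\mathsf T$, at most one other vertex of $N$ has a non-numerical color.

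Let $A,B\subseteq\mathbb Z_7$ be the sets of numerical colors of $\varphi$ on $N\cap X$ and $N\cap Y$, respectively. By the above, both are non-empty and $|A|+|B|\ge6$. Hence the difference set satisfies
\[
|A-B|\ge\max\{|A|,|B|\}\ge3.
\]
So $\varphi_j$ is proper for some $j\in A-B$. This shift repeats a color on $N$, contrary to our supposition. Thus some proper shift is the desired coloring of $H$.
\end{proof}

We can now compare the two counts.

\begin{theorem}
\label{thm:two}
Every $2$-planar graph is $9$-colorable.
\end{theorem}
\begin{proof}
Suppose not, and let $G$ be a minimal counterexample. Let $p(v)$ and $\tau(v)$ be the numbers of full pentagons and plain triangles at a vertex $v$. Each full pentagon at $v$ contains three corners at $v$, so $3p(v)\le9+x(v)$. We claim that
\begin{equation}
\label{eq:vertex-two}
p(v)\le2x(v)+\tau(v)\qquad\text{whenever }x(v)\ge1.
\end{equation}
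For $x(v)\ge2$, this follows from $3+x(v)/3\le2x(v)$. For $x(v)=1$, only the case $p(v)=3$ needs an argument. In this case exactly one of the ten corners at $v$ lies outside the pentagons. Its two edges are sides of pentagons, so they are uncrossed. Property~\ref{prp:corner} then gives $\tau(v)\ge1$.

By Lemma~\ref{lem:pentagon}, every full pentagon has at least three vertices of positive excess. Summing~\eqref{eq:vertex-two} over all vertices of positive excess yields
\[
3p\le2\sum_v x(v)+3\tau,
\]
which contradicts Lemma~\ref{lem:density-two}.
\end{proof}

\section{Coloring 3-planar graphs}
\label{sec:three}

In this section, $G$ is a minimal counterexample for $k=3$, so $q=10$. Let $h$ be the number of its full hexagons. Again we begin with an upper bound on the total excess.

\begin{lemma}
\label{lem:density-three}
We have $\sum_v x(v)\le2h-20$.
\end{lemma}
\begin{proof}
We first show that every hexagon configuration in $G$ is the set of diagonals of a full hexagon. Label its vertices $v_1,\dots,v_6$ so that $v_1v_4$ is the missing diagonal. All its edges except $v_2v_6$ and $v_3v_5$ already have three crossings within the configuration.

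Let $c$ be the crossing of $v_2v_5$ and $v_3v_6$. A further edge crossing $v_2v_6$ would enter the triangular region with corners $v_2$, $v_6$ and $c$, which has no vertex in its interior. By $3$-planarity, it cannot leave through $v_2v_5$ or $v_3v_6$. By simplicity, it can neither cross $v_2v_6$ again nor end at $v_2$ or $v_6$. So there is no such edge, and the same holds for $v_3v_5$. Hence no other edge crosses the configuration.

Each region enclosed by the configuration within its disc has at most one vertex on its boundary and none in its interior. It therefore contains no part of another edge. For each $i$, with indices modulo $6$, the crossing of $v_iv_{i+2}$ and $v_{i-1}v_{i+1}$ is joined by single segments to $v_i$ and to $v_{i+1}$. Property~\ref{prp:corner} gives a triangular face at this corner, with uncrossed side $v_iv_{i+1}$. These six faces complete the configuration to a full hexagon.

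Deleting one diagonal from each full hexagon thus destroys all hexagon configurations. By Lemma~\ref{lem:BK}, $m-h\le5(n-2)$. The claim now follows from~\eqref{eq:excess}.
\end{proof}

Our aim is to identify the two ends of the missing diagonal. For this we must exclude that the diagonal is drawn outside the hexagon.

\begin{lemma}
\label{lem:missing}
In a full hexagon $v_1\dots v_6$, the vertices $v_1$ and $v_4$ are not adjacent in $G$.
\end{lemma}
\begin{proof}
Suppose that $v_1v_4$ is an edge. It lies outside the hexagon. Let $H$ be obtained from $G$ by deleting the four diagonals between $\{v_2,v_3\}$ and $\{v_5,v_6\}$. Then $H$ has a free arc $\alpha$ from $v_1$ to $v_4$ through the interior of the hexagon. The curve $\alpha\cup v_1v_4$ separates $v_2,v_3$ from $v_5,v_6$. Apply Property~\ref{prp:glue} with $s=v_1$ and $t=v_4$.

Each of $v_2,v_3,v_5,v_6$ is adjacent in $H$ to both $v_1$ and $v_4$, so its color is numerical. Thus the four deleted diagonals also satisfy the condition in~(iii). Together with the at most three edges that cross $v_1v_4$, they are the only edges of $G$ between the two sides. Each of these at most seven edges is monochromatic in at most one of the eight shifts. Some shift is therefore a $10$-coloring of $G$, a contradiction.
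\end{proof}

We call $v_2,v_3,v_5,v_6$ the \emph{major} vertices of a full hexagon. They are pairwise adjacent, and each is adjacent to $v_1$ and $v_4$. We say that $v_2$ and $v_3$ are \emph{partners}, and so are $v_5$ and $v_6$.

\begin{lemma}
\label{lem:sequence}
No full hexagon has a sequence $u_1,\dots,u_r$ of distinct major vertices that contains two partners and satisfies $x(u_i)\le i-1$ for all $i$.
\end{lemma}
\begin{proof}
Given such a sequence, let $H=G-\{u_1,\dots,u_r\}$. The boundary path from $v_1$ to $v_4$ through the two deleted partners traces a free arc of $H$. By Lemma~\ref{lem:missing} and Property~\ref{prp:identify}, $H$ has a $10$-coloring in which $v_1$ and $v_4$ have the same color.

Now color $u_r,u_{r-1},\dots,u_1$ in this order. The vertex $u_i$ has at most $10+(i-1)$ neighbors. At its turn, its $i-1$ neighbors $u_1,\dots,u_{i-1}$ are uncolored, and its neighbors $v_1$ and $v_4$ share a color. So it sees at most nine colors. The coloring thus extends to $G$, a contradiction.
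\end{proof}

To turn this into a count, define the \emph{weight} of a vertex $v$ by
\[
w(v)=\begin{cases}
0&\text{if }x(v)=0,\\
1/2&\text{if }x(v)=1,\\
2/3&\text{if }x(v)=2,\\
1&\text{if }x(v)\ge3.
\end{cases}
\]

\begin{lemma}
\label{lem:weight}
The major vertices of every full hexagon have total weight at least $2$.
\end{lemma}
\begin{proof}
This is clear if all four have positive excess. Otherwise, let $a$ be a major vertex with $x(a)=0$ and let $b$ be its partner. Let $c$ and $d$ be the other two, where $x(c)\le x(d)$. Lemma~\ref{lem:sequence}, applied to $(a,b)$, gives $x(b)\ge2$.

If $x(c)\ge2$, then each of $b,c,d$ has weight at least $2/3$. If $x(c)\le1$, then Lemma~\ref{lem:sequence}, applied to $(a,c,b)$ and to $(a,c,d)$, gives $x(b)\ge3$ and $x(d)\ge3$. In that case $w(b)+w(d)=2$.
\end{proof}

\begin{theorem}
\label{thm:three}
Every $3$-planar graph is $10$-colorable.
\end{theorem}
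\begin{proof}
Suppose not, and let $G$ be a minimal counterexample. Let $h(v)$ be the number of full hexagons in which $v$ is major. Each of them contains four corners at $v$, so
\[
h(v)\le\left\lfloor\frac{10+x(v)}4\right\rfloor .
\]
The right-hand side equals $2$ for $x(v)=1$, equals $3$ for $x(v)=2$, and is at most $x(v)$ for $x(v)\ge3$. Hence $h(v)\,w(v)\le x(v)$ for every vertex. By Lemma~\ref{lem:weight},
\[
2h\le\sum_v h(v)\,w(v)\le\sum_v x(v),
\]
which contradicts Lemma~\ref{lem:density-three}.
\end{proof}

\section{Further remarks and open questions}
\label{sec:discussion}

Together with the drawings of $K_7$ and $K_8$ mentioned in Section~\ref{sec:intro}, our theorems give the following ranges.

\begin{corollary}
We have $7\le\chi_2\le9$ and $8\le\chi_3\le10$.
\end{corollary}

Neither upper bound can be obtained by removing vertices of small degree. For $k=2$, inserting all diagonals into the faces of the dodecahedron gives a $9$-regular $2$-planar graph.

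For $k=3$, start with the truncated icosahedron. Its vertices correspond to the ordered pairs $(a,b)$ of adjacent vertices of the icosahedron. In the hexagon that comes from a triangle $abc$, the long diagonals correspond to the vertices of the triangle: the one for $b$ joins $(a,b)$ to $(c,b)$. Choose one vertex of each triangle so that triangles sharing an edge make different choices. This is possible by the list version of Brooks' theorem~\cite{ERT}, applied to the dual graph. Now insert all diagonals of all faces, except for the chosen long diagonal in each hexagon. The drawing is $3$-planar. Each vertex lies on one pentagon and two hexagons and misses at most one diagonal, so its degree is at least $3+2+3+3-1=10$.

Several questions remain.
\begin{itemize}
\item Is $\chi_2=7$? This would imply the Cyclic Coloring Conjecture for faces of length at most five, where the bound of~\cite{BSZ} is eight. A first step would be to prove $\chi_2\le8$.
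\item Is $\chi_3=8$? We know of no $3$-planar graph that needs nine colors.
\item Ackerman's bound of $6n-12$ edges~\cite{Ackerman} gives $\chi_4\le12$. Is this value attained? An approach like ours would need an analogue of Lemma~\ref{lem:BK} for $k=4$. It would also have to deal with drawings that are not simple.
\item Do Theorems~\ref{thm:two} and~\ref{thm:three} hold for list coloring? Our proofs identify vertices and permute colors, so they do not carry over.
\end{itemize}

\end{document}
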